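\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}

\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\k{\mathfrak{k}}
\def\n{\mathfrak{n}}
\def\s{\mathfrak{s}}
\def\bb{\mathfrak{b}}
\def\R{\mathbb{R}}
\def\ad{\operatorname{ad}}
\def\tr{\operatorname{tr}}
\def\I{\operatorname{Id}}
\def\pint{\langle\cdot,\cdot\rangle}
\def\la{\langle}
\def\ra{\rangle}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\title[Unimodular solvable Vaisman Lie algebras]{An elementary proof of the structure theorem for unimodular solvable Vaisman Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E25, 53B35, 53C25}
\keywords{Vaisman structure, K\"ahler Lie algebra, flat metric, solvable Lie algebra, double extension}

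\begin{document}

\begin{abstract}
Andrada and Origlia proved that the unimodular solvable Vaisman Lie algebras are exactly the double extensions of K\"ahler flat Lie algebras by unitary derivations. We give a short self-contained proof. Sasakian structures are not used, and the appeal to Hano's flatness theorem is replaced by a trace identity which says that a sum of squares is zero.
\end{abstract}

\maketitle

\section{Introduction}

A Hermitian manifold with fundamental form $\omega$ is \textit{locally conformally K\"ahler} (LCK) when $d\omega=\theta\wedge\omega$ for a closed $1$-form $\theta$, its \textit{Lee form}. It is a \textit{Vaisman manifold} when $\theta$ is non-zero and parallel \cite{Va}. An invariant structure of this kind on a solvmanifold $\Gamma\backslash G$ amounts to a Vaisman structure on the Lie algebra $\g$ of $G$, which is solvable and unimodular. See \cite{AO3} for a survey and \cite{BO,Go} for recent results on these solvmanifolds.

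Such Lie algebras were described by Andrada and Origlia in \cite[Theorems 3.9 and 3.10]{AO2}: they are the double extensions of K\"ahler flat Lie algebras by unitary derivations. Their proof puts a Sasakian structure on $\ker\theta$, shows that its Reeb vector is central, and passes to a K\"ahler quotient $\k$ by means of \cite{AFV}. The flatness of $\k$ is then quoted from Hano \cite{Ha}, and the converse relies on Milnor's description of flat Lie groups \cite{Mi}. Alekseevsky, Hasegawa and Kamishima \cite{AHK} classified unimodular Vaisman Lie algebras, solvable or not, up to modification, and Cort\'es and Hasegawa \cite{CH} determined the modifications. This second approach also quotes Hano's theorem, together with further results on homogeneous K\"ahler manifolds.

\medskip

In this article we prove both directions of the characterization (Theorems \ref{A} and \ref{B}) without quoting any of these results. The direct implication needs only linear algebra and Lie's theorem. We write the definitions of the Nijenhuis tensor and of $d\omega$ in terms of adjoint operators, and then evaluate or take traces of these two formulas. The main outcome is the identity
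\begin{equation}\label{key}
\sum_i|\ad_{e_i}|^2+2\sum_i\tr(\ad_{e_i}^2)=0,
\end{equation}
valid for an orthonormal basis of any unimodular K\"ahler Lie algebra. In the solvable case the left-hand side is a sum of squares. Their vanishing shows that the Lie algebra consists of an abelian subalgebra acting by skew-symmetric maps on an abelian ideal orthogonal to it, and flatness follows at once.

Several ideas come from earlier work. The argument that the Reeb vector is central because its adjoint operator is nilpotent and skew-symmetric is that of \cite{AO2}. By \cite[Corollary 7.39]{Be}, identity \eqref{key} means that the scalar curvature is zero. It can therefore also be reached through curvature formulas, for instance those of Della Vedova \cite[\S 3]{DV} for homogeneous symplectic manifolds. Completing the square is the mechanism behind the theorem that scalar-flat solvable Lie groups are flat (\cite{Je}, \cite[Theorem 3.1]{Mi}). The simplification here lies in deriving \eqref{key}, as well as the properties of the Lee vector, in a few lines from the definitions. No curvature formula, codifferential or almost contact structure is needed.

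\medskip

The plan is the following. In \S 2 we record the two formulas and discuss double extensions. In \S 3 we show that a K\"ahler Lie algebra is flat if and only if it is unimodular and solvable. In \S 4 we prove the main theorems.

\section{Preliminaries}

Lie algebras are real and finite-dimensional. We write $\g'=[\g,\g]$, and $\g$ is \textit{unimodular} if $\tr\ad_x=0$ for all $x\in\g$. By Lie's theorem, if $\g$ is solvable then $\ad_u:\g\to\g$ is nilpotent for every $u\in\g'$. Given an inner product on $\g$, we denote by $T^*$ the adjoint of an endomorphism $T$ and set $|T|^2=\tr(TT^*)$. The Levi-Civita connection is the unique linear map $\nabla:\g\to\mathfrak{so}(\g)$ with $\nabla_xy-\nabla_yx=[x,y]$. The metric is \textit{flat} if $\nabla$ is a Lie algebra homomorphism.

\subsection{Hermitian Lie algebras}

Let $J$ be an orthogonal endomorphism with $J^2=-\I$, and let $\omega(x,y)=\la Jx,y\ra$. An endomorphism $T$ is \textit{symplectic} if $\omega(Tx,y)+\omega(x,Ty)=0$ for all $x,y$, that is, if $JT+T^*J=0$. These endomorphisms form a Lie algebra which contains $J$. Any two of the conditions
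\[
T \text{ is symplectic},\qquad T^*=-T,\qquad TJ=JT
\]
imply the third, and $T$ is then called \textit{unitary}.

We say that $J$ is \textit{integrable} if $N_J(x,y)=[Jx,Jy]-[x,y]-J[Jx,y]-J[x,Jy]$ vanishes identically. In terms of operators, this reads
\begin{equation}\label{int}
[\ad_{Jx},J]=\ad_x+J\ad_xJ,\qquad x\in\g.
\end{equation}
For integrable $J$, the pair $(J,\pint)$ is \textit{K\"ahler} if $d\omega=0$. It is \textit{Vaisman} if $d\omega=\theta\wedge\omega$ with $0\neq\theta\in\g^*$, $d\theta=0$ and $\nabla\theta=0$. Here $d\theta(x,y)=-\theta([x,y])$ and $d\omega(x,y,z)=-\omega([x,y],z)-\omega([y,z],x)-\omega([z,x],y)$. We rearrange the last definition as
\begin{equation}\label{dw}
\omega([x,y],z)+\omega(y,[x,z])=\la[y,z],Jx\ra-d\omega(x,y,z).
\end{equation}
Setting $y=e_i$, $z=Je_i$ and summing over an orthonormal basis $\{e_i\}$ gives
\begin{equation}\label{trace}
2\tr\ad_x=\Big\la\sum_i[e_i,Je_i],Jx\Big\ra-\sum_i d\omega(x,e_i,Je_i).
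\end{equation}

\subsection{Double extensions}

Let $\k$ be a vector space with an inner product $\pint'$ and an orthogonal endomorphism $J'$ of square $-\I$, and let $\omega'=\la J'\cdot,\cdot\ra'$. On $\g=\R A\oplus\R B\oplus\k$ we extend these data to $(J,\pint)$ by declaring that $A,B$ are orthonormal and orthogonal to $\k$, and that $JA=B$, $JB=-A$. Given a unitary endomorphism $D'$ of $\k$ and a skew-symmetric bilinear map $[\cdot,\cdot]_\k:\k\times\k\to\k$, consider the bracket
\begin{equation}\label{ext}
[B,\g]=0,\qquad [A,x]=D'x,\qquad [x,y]=\omega'(x,y)B+[x,y]_\k,\qquad x,y\in\k.
\end{equation}
When this is a Lie bracket, the ideal $\R B\oplus\k$ is the \textit{central extension} $\k_{\omega'}(B)$, and $\g$ is the \textit{double extension} $\k(D,\omega')=\R A\ltimes_D\k_{\omega'}(B)$, where $DB=0$ and $D|_\k=D'$.

\begin{lema}\label{double}
Formula \eqref{ext} defines a Lie bracket if and only if $[\cdot,\cdot]_\k$ is a Lie bracket for which $\omega'$ is closed and $D'$ is a derivation. In that case:
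\begin{enumerate}[(i)]
\item $\g$ is unimodular (respectively, solvable) if and only if $\k$ is;
\item $J$ is integrable if and only if $J'$ is.
\end{enumerate}
\end{lema}

\begin{proof}
For $x,y,z\in\k$, the $\k$-component of the Jacobi identity is the Jacobi identity of $[\cdot,\cdot]_\k$, and its $B$-component is $d\omega'(x,y,z)=0$. For $A,x,y$, the $\k$-component says that $D'$ is a derivation, and the $B$-component holds because $D'$ is symplectic. Triples containing $B$ impose no condition.

For (i), note that $\tr\ad_A=\tr\ad_B=0$, that $\tr\ad_x=\tr\ad^\k_x$ for $x\in\k$, and that the ideals $0\subset\R B\subset\R B\oplus\k\subset\g$ have successive quotients $\R$, $\k$, $\R$.

For (ii), equation \eqref{int} holds for $x=A,B$, since $\ad_A$ and $\ad_B$ commute with $J$. For $x,y\in\k$ we have
\[
N_J(x,y)-N_{J'}(x,y)=\big(\omega'(Jx,Jy)-\omega'(x,y)\big)B+\big(\omega'(Jx,y)+\omega'(x,Jy)\big)A=0.\qedhere
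\]
\end{proof}

\section{K\"ahler flat Lie algebras}

In this section all brackets are taken in a Lie algebra $\k$. We begin with the identity announced in the introduction.

\begin{lema}\label{identity}
If $\k$ is a unimodular K\"ahler Lie algebra, then \eqref{key} holds for every orthonormal basis $\{e_i\}$ of $\k$.
\end{lema}

\begin{proof}
Multiply \eqref{int} by $\ad_x$ and take the trace. Since $\tr(\ad_x[\ad_{Jx},J])=\tr([\ad_x,\ad_{Jx}]J)$, we get
\[
\tr(\ad_{[x,Jx]}J)=\tr(\ad_x^2)+\tr\big((J\ad_x)^2\big).
\]
By \eqref{trace} we have $\sum_i[e_i,Je_i]=0$, and so
\begin{equation}\label{half}
\sum_i\tr(\ad_{e_i}^2)+\sum_i\tr\big((J\ad_{e_i})^2\big)=0.
\end{equation}
The matrix entries of $J\ad_{e_i}$ are $t_{ijk}=\la J\ad_{e_i}e_j,e_k\ra=\omega([e_i,e_j],e_k)$, and $d\omega=0$ says that $t_{ijk}-t_{ikj}=-t_{jki}$. Squaring and summing over $i,j,k$ gives $\sum t_{ijk}^2=2\sum t_{ijk}t_{ikj}$, that is,
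\[
\sum_i|\ad_{e_i}|^2=2\sum_i\tr\big((J\ad_{e_i})^2\big).
\]
Substituting this in \eqref{half} yields \eqref{key}.
\end{proof}

The solvable case of Hano's theorem \cite{Ha} now follows by completing the square.

\begin{prop}\label{flat}
Let $\k$ be a unimodular solvable K\"ahler Lie algebra and let $\h=(\k')^\perp$. Then $\h$ and $\k'$ are abelian subalgebras, $\ad_x$ is skew-symmetric for all $x\in\h$, and $\k$ is flat.
\end{prop}

\begin{proof}
Choose orthonormal bases $\{x_a\}$ of $\h$ and $\{u_p\}$ of $\k'$, and set $M_a=\ad_{x_a}|_{\k'}$. We have $\tr(\ad_{u_p}^2)=0$ because $\ad_{u_p}$ is nilpotent, and $\tr(\ad_{x_a}^2)=\tr(M_a^2)$ because $\ad_{x_a}$ takes values in $\k'$. Since $2|M_a|^2+2\tr(M_a^2)=|M_a+M_a^*|^2$, identity \eqref{key} becomes
\[
\sum_{a,b}\big|[x_a,x_b]\big|^2+\sum_{p,q}\big|[u_p,u_q]\big|^2+\sum_a|M_a+M_a^*|^2=0.
\]
Every term vanishes, so $\h$ and $\k'$ are abelian and $\ad_x$ is skew-symmetric for $x\in\h$.

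Define $\nabla_{x+u}=\ad_x$ for $x\in\h$, $u\in\k'$. These operators are skew-symmetric, and for $y\in\h$, $v\in\k'$ they satisfy
\[
\nabla_{x+u}(y+v)-\nabla_{y+v}(x+u)=[x,v]-[y,u]=[x+u,y+v].
\]
Hence $\nabla$ is the Levi-Civita connection. It vanishes on $\k'$ and has abelian image, so it is a homomorphism.
\end{proof}

The next result, due to Milnor \cite[Theorem 1.5]{Mi}, is needed only for the converse. We include a proof. It starts as Milnor's does, and ends with an argument familiar from the theory of left-symmetric algebras (see \cite{Bu}). We use Whitehead's first lemma: if $\s$ is semisimple, $V$ is a finite-dimensional $\s$-module and $f:\s\to V$ is linear with $f([x,y])=x\cdot f(y)-y\cdot f(x)$, then there is $v\in V$ such that $f(x)=x\cdot v$ for all $x\in\s$.

\begin{prop}\label{milnor}
A Lie algebra $\k$ with a flat metric is unimodular and solvable.
\end{prop}

\begin{proof}
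The kernel $\n$ of the homomorphism $\nabla:\k\to\mathfrak{so}(\k)$ is an ideal, and $[x,u]=\nabla_xu$ for $x\in\k$, $u\in\n$. Thus $\n$ is abelian, and each $\nabla_x$ preserves $\n$ and $\bb:=\n^\perp$. It follows that $\bb$ is a subalgebra. It embeds in $\mathfrak{so}(\k)$, so $\s:=[\bb,\bb]$ is semisimple or zero.

Let $\s$ act on $\bb$ through $\nabla$. Whitehead's lemma, applied to the inclusion $\s\to\bb$, gives $v\in\bb$ with $\nabla_xv=x$ for all $x\in\s$. Then $\la[v,x],x\ra=\la\nabla_vx-x,x\ra=-|x|^2$, so $\tr(\ad_v|_\s)=-\dim\s$. Derivations of a semisimple Lie algebra are traceless, and hence $\s=0$.

Therefore $\k'\subset\n$ and $\k$ is solvable. Each $\ad_x$ takes values in $\n$ and is skew-symmetric on $\n$, so it is traceless.
\end{proof}

\section{Vaisman Lie algebras}

Let $(J,\pint)$ be a Vaisman structure on $\g$ with Lee form $\theta$. As usual we take $\dim\g=2m+2\geq4$; a unimodular Lie algebra of dimension $2$ is abelian and corresponds to $\k=0$ below. Let $A\in(\ker\theta)^\perp$ be the vector with $\theta(A)=1$. As in \cite{AO2}, we multiply the metric by a constant so that $|A|=1$, and thus $\theta=\la A,\cdot\ra$. Set
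\[
B=JA,\qquad \eta=\la B,\cdot\ra,\qquad W=\{A,B\}^\perp,\qquad \sigma=\omega-\theta\wedge\eta.
\]
The form $\sigma$ agrees with $\omega$ on $W$ and has $A,B$ in its kernel. Choose an orthonormal basis $\{e_i\}$ of $\g$ containing $A$ and $B$. From $d\omega=\theta\wedge\sigma$ we read off
\begin{equation}\label{contr}
d\omega(B,\cdot,\cdot)=0,\qquad d\omega(A,\cdot,\cdot)=\sigma,\qquad \sum_id\omega(x,e_i,Je_i)=2m\,\theta(x).
\end{equation}
The condition $d\theta=0$ means that $A\perp\g'$. Under this condition the Koszul formula gives $2\la\nabla_xA,y\ra=-\la[A,x],y\ra-\la x,[A,y]\ra$. Hence, as observed in \cite{AO1},
\begin{equation}\label{parallel}
\nabla\theta=0\iff \ad_A\text{ is skew-symmetric}.
\end{equation}

The following properties go back to Vaisman \cite{Va}. We deduce them from \eqref{int} and \eqref{dw}.

\begin{lema}\label{unitary}
The operators $\ad_A$ and $\ad_B$ are unitary, and $\la[y,z],B\ra=\sigma(y,z)$ for all $y,z\in\g$.
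\end{lema}

\begin{proof}
For $x=B$ the right-hand side of \eqref{dw} vanishes, by \eqref{contr} and because $JB=-A\perp\g'$. So $\ad_B$ is symplectic. By \eqref{int},
\[
E:=[\ad_B,J]=\ad_A+J\ad_AJ.
\]
The first expression shows that $E$ is symplectic and the second that it is skew-symmetric, so $E$ commutes with $J$. But $EJ=[\ad_A,J]=-JE$, and hence $E=0$. Thus $\ad_A$ and $\ad_B$ commute with $J$, and both are unitary. In particular the left-hand side of \eqref{dw} vanishes for $x=A$, which by \eqref{contr} is the last assertion.
\end{proof}

We can now prove the two main theorems, which are Theorems 3.9 and 3.10 of \cite{AO2}.

\begin{teo}\label{A}
Let $(\g,J,\pint)$ be a unimodular solvable Vaisman Lie algebra. Then $W$, with the $W$-component of the bracket and the restrictions of $J$ and $\pint$, is a K\"ahler flat Lie algebra $\k$ with fundamental form $\omega'=\omega|_{\k\times\k}$. Setting $D=\ad_A|_{\ker\theta}$, we have
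\[
\ker\theta=\k_{\omega'}(JA),\qquad \g=\k(D,\omega'),
\]
and $D'=D|_\k$ is a skew-symmetric derivation of $\k$ commuting with $J|_\k$.
\end{teo}

\begin{proof}
Since $\g$ is unimodular and $\theta(x)=\la B,Jx\ra$, equations \eqref{trace} and \eqref{contr} give
\[
\sum_i[e_i,Je_i]=2m\,B.
\]
Thus $B\in\g'$, and $\ad_B$ is nilpotent. It is also skew-symmetric by Lemma \ref{unitary}, so $\ad_B=0$.

The unitary operator $\ad_A$ annihilates $A$ and $B$, and therefore restricts to a unitary endomorphism $D'$ of $W$. For $x,y\in W$, the bracket $[x,y]$ is orthogonal to $A$, and its $B$-component is $\omega'(x,y)$ by Lemma \ref{unitary}. Hence the bracket of $\g$ has the form \eqref{ext}. By Lemma \ref{double}, $\k$ is a unimodular solvable K\"ahler Lie algebra and $D'$ is a derivation of it. By Proposition \ref{flat}, $\k$ is flat.
\end{proof}

\begin{teo}\label{B}
Let $D'$ be a skew-symmetric derivation of a K\"ahler flat Lie algebra $(\k,J',\pint')$ which commutes with $J'$, and let $\omega'$ be the fundamental form of $\k$. Then $\g=\k(D,\omega')=\R A\ltimes_D\k_{\omega'}(B)$ is unimodular and solvable, and the pair $(J,\pint)$ defined in \S 2.2 is a Vaisman structure on $\g$ with Lee form $\theta=\la A,\cdot\ra$.
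\end{teo}

\begin{proof}
By Proposition \ref{milnor} and Lemma \ref{double}, $\g$ is a unimodular solvable Lie algebra and $J$ is integrable. Let $\eta=\la B,\cdot\ra$. The brackets \eqref{ext} give $d\theta=0$ and $\omega=\theta\wedge\eta-d\eta$, so
\[
d\omega=-\theta\wedge d\eta=\theta\wedge\omega.
\]
Finally, $\ad_A$ is skew-symmetric, so $\nabla\theta=0$ by \eqref{parallel}.
\end{proof}

Proposition \ref{flat} describes the bracket of $\k$ as well as its curvature. It therefore also gives the spectral obstruction of \cite[Theorem 5.3]{AO2}, with no further study of derivations.

\begin{cor}
In a unimodular solvable Vaisman Lie algebra, every operator $\ad_x$ has its eigenvalues in $i\R$.
\end{cor}

\begin{proof}
Write $x=aA+bB+h+u$ with $h\in\h$ and $u\in\k'$. The skew-symmetric derivation $D'$ preserves $\k'$ and $\h$. On the successive quotients of the ideals $0\subset\R B\subset\R B\oplus\k'\subset\R B\oplus\k\subset\g$, the operator $\ad_x$ induces $0$, $(aD'+\ad^\k_h)|_{\k'}$, $aD'|_\h$ and $0$. All four maps are skew-symmetric.
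\end{proof}

\end{document}
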